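\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Gl}{\mathcal{G}_\ell}
\newcommand{\et}{\textup{\'et}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[The Galois action on Tate classes of Fermat Jacobians]{The Galois action on Tate classes of Fermat Jacobians: a short proof}
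\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J_m$ be the Jacobian of the curve $y^2=x^m+1$ over $\Q$. Gallese, Goodson and Lombardo obtain its Sato-Tate group from a formula that expresses, through values of the Gamma function, the action of $\Gal(\Qbar/\Q)$ on Tate classes on powers of the Fermat curve. We give a short proof of this formula, valid for all $m\geq 3$ and all characters of the Fermat curve. The formula comes down to one determinant, which we evaluate by deforming to divisor classes. The theorem that Hodge classes are absolute Hodge is not assumed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
This paper gives a new proof of the main theorem of \cite{GGL}. That theorem is motivated by Sato-Tate groups: the connected components of the Sato-Tate group of an abelian variety are governed by the Galois action on the Tate classes of its powers. For the Jacobian $J_m$ of $y^2=x^m+1$ these classes need not be generated by divisors, so the action cannot in general be read off from the endomorphisms. The classes do, however, appear in the cohomology of powers of the Fermat curve, and there the action has a closed form.

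\subsubsection*{Fermat curves}
Fix $m\geq 3$, put $\zeta=e^{2\pi i/m}$, and let $X/\Q$ be the smooth projective model of $x^m+y^m=1$. Let $\mathcal{I}$ be the set of pairs of integers $(a,b)$ with $1\leq a,b\leq m-1$ and $a+b\neq m$. The group $(\Z/m\Z)^\times$ acts on $\mathcal{I}$ by multiplication modulo $m$, and diagonally on $\mathcal{I}^n$. The forms
\[
\omega_{a,b}=x^{a-1}y^{b-m}\,dx,\qquad (a,b)\in\mathcal{I},
\]
give a basis of $\HH^1_{\dR}(X/\Q)$, see Lemma \ref{lem:fermat}. Write $B(s,t)=\Gamma(s)\Gamma(t)/\Gamma(s+t)$. For $n$ even and $\beta=((a_r,b_r))_{r}\in\mathcal{I}^n$, set
\[
\omega_\beta=\bigotimes_{r=1}^n\omega_{a_r,b_r},\qquad
P_\beta=(2\pi i)^{-n/2}\prod_{r=1}^nB\Big(\frac{a_r}{m},\frac{b_r}{m}\Big),\qquad
\mu_\beta=\prod_{r=1}^n\frac{m-a_r-b_r}{m}.
\]
We view $\omega_\beta$ in $\HH^n_{\dR}(X^n/\Q)$ by the K\"unneth formula.

\begin{definition}
A tuple $\beta\in\mathcal{I}^n$ is \emph{balanced} if, for each $u\in(\Z/m\Z)^\times$, exactly $n/2$ of the pairs $(a,b)$ that make up $u\beta$ satisfy $a+b<m$.
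\end{definition}

\subsubsection*{The Galois action on Tate classes}
Throughout, $\ell$ is any prime and $\iota\colon\Q_\ell\hookrightarrow\C$ is any embedding. Let $\rho$ be the $\C$-linear representation of $\Gal(\Qbar/\Q)$ on
\[
\HH^n_{\et}\big(X^n_{\Qbar},\Q_\ell(\tfrac n2)\big)\otimes_{\iota}\C\cong\HH^n_{\dR}(X^n/\Q)\otimes_\Q\C .
\]
Changing the trivialisation of the Tate twist multiplies this comparison isomorphism by a scalar, which has no effect on $\rho$.

\begin{theorem}\label{thm:main}
Let $m\geq3$ and let $\beta\in\mathcal{I}^n$ be balanced. Then $P_\beta$ is algebraic. If $\tau\in\Gal(\Qbar/\Q)$ and $\tau(\zeta)=\zeta^u$, then
\[
\rho(\tau)\,\omega_\beta
=\frac{P_\beta}{\tau(P_{u^{-1}\beta})}\,\omega_{u^{-1}\beta}
=\frac{\mu_{u^{-1}\beta}}{\mu_\beta}\cdot\frac{\tau(P_{-u^{-1}\beta})}{P_{-\beta}}\,\omega_{u^{-1}\beta}.
\]
\end{theorem}

The second expression, for $m$ odd and $a_r=b_r$ for all $r$, is \cite[Theorem 3.6.5]{GGL}. Remark \ref{rmk:dictionary} translates between the two notations. In Section \ref{sec:complements} we deduce equations for the Sato-Tate group of $J_m$ and of its twists.

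\subsubsection*{Earlier work}
Deligne \cite[\S7]{Deligne} related products of Gamma values to the Galois action on Hodge classes of Fermat hypersurfaces. The proof in \cite{GGL} builds on his method. It quotes the theorem that Hodge classes on $X^n$ are absolute Hodge (\cite[Theorem 2.11]{Deligne}, \cite[Corollary 6.27]{DM}). It then turns a cycle of Kashio into an absolute Hodge class by Poincar\'e duality, expands this class in the $\omega_\beta$ by means of Coleman's cup product formula, inverts the expansion by character sums, and computes a cocycle. This is done for suitably split primes $\ell$ and then transferred to the others. Gallese and Lombardo \cite{GL} have extended the approach to Jacobians with complex multiplication, again through absolute Hodge classes. The Hodge conjecture for CM abelian varieties, recently announced by OpenAI (see Milne's report \cite{Milne}), would give a stronger input than Deligne's theorem, at a much higher cost.

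\subsubsection*{Strategy of the proof}
We use none of these results. An automorphism $\tau$ of $\C$ acts on complex cohomology in three ways, through the Betti, \'etale and de Rham theories. We define a linear operator $h$ by
\[
\tau_{\dR}=\tau_{\et}\circ h\circ\tau_B
\]
and evaluate both sides on $\omega_\beta$. The left-hand side fixes it, and $\tau_B$ is computed by Euler's beta integral. The only unknown besides $\tau_{\et}$ is the eigenvalue of $h$ on $\omega_\beta$. This eigenvalue is a determinant attached to an abelian variety of Weil type. The determinant is constant in families, and on a suitable member of a family it is computed by divisor classes.

The external inputs to Theorem \ref{thm:main} are the comparison isomorphisms, the Lefschetz $(1,1)$-theorem and the algebraicity of the classical families of abelian varieties with endomorphisms. All three already enter the proof of Deligne's theorem. A reader who grants that theorem, as \cite{GGL} does, can skip Sections \ref{sec:weil} and \ref{sec:eigenvalue} (see Remark \ref{rmk:deligne}); the whole proof is then Lemma \ref{lem:fermat} and the calculation in Section \ref{sec:proof}.

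Several of the ideas are borrowed. Playing the Betti and de Rham rational structures against each other is the principle of \cite[\S7]{Deligne}, and the periods of $X$ were computed by Rohrlich \cite[Appendix]{Gross}. Proposition \ref{prop:weil} is a case of Deligne's theorem, and we prove it by the deformation method of Gross \cite{Gross} and Deligne \cite[Theorems 2.12 and 4.8]{Deligne}, lifting to the total space as in \cite{Blasius}. Viewing a Hodge class of CM type as a Weil class goes back to \cite[\S5]{Deligne} and to Andr\'e \cite{Andre}. Deligne deforms to a power of an abelian variety, which requires a certain hermitian form to be split. We deform only to a product of factors of rank two, which is always possible, so that no classification of hermitian forms is needed. Factors of rank two were used in a related way by Schoen \cite{Schoen}.

\section{Comparison of the three actions}
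In this section $\tau$ is a fixed automorphism of the field $\C$. We write $\chi(\tau)\in\C^\times$ for the image under $\iota$ of the value at $\tau$ of the $\ell$-adic cyclotomic character.

\subsection{Preliminaries}\label{sec:prelim}
For a smooth quasi-projective complex variety $Y$, the comparison theorems of Artin and Grothendieck give identifications
\[
\HH^*(Y):=\HH^*(Y(\C),\Q)\otimes_\Q\C=\HH^*_{\et}(Y,\Q_\ell)\otimes_\iota\C=\HH^*_{\dR}(Y/\C).
\]
The first description gives a $\tau$-semilinear bijection $\tau_B=1\otimes\tau$ of $\HH^*(Y)$. Let $\tau Y$ be the base change of $Y$ along $\tau$. Pulling back along the isomorphism of schemes $\tau Y\to Y$ in the other two descriptions gives bijections
\[
\tau_{\et},\ \tau_{\dR}\colon\HH^*(Y)\longrightarrow\HH^*(\tau Y),
\]
of which $\tau_{\et}$ is $\C$-linear and $\tau_{\dR}$ is $\tau$-semilinear. We use the following formal properties, for which see \cite[\S1]{Deligne}.
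\begin{enumerate}
\item The three maps are compatible with pull-backs and with cup products.
\item If $Y=Y_0\times_\Q\C$, then $\tau Y=Y$, the map $\tau_{\et}$ is the usual action of $\tau|_{\Qbar}$, and $\tau_{\dR}$ fixes $\HH^*_{\dR}(Y_0/\Q)$ pointwise.
\item Let $c_1(L)\in\HH^2(Y(\C),\Q)$ be the topological Chern class of an algebraic line bundle. Then $\chi(\tau)\,\tau_{\et}(c_1(L))=c_1(\tau L)$ and $\tau_{\dR}(2\pi i\,c_1(L))=2\pi i\,c_1(\tau L)$. These identities express the functoriality of the \'etale and de Rham Chern classes.
\end{enumerate}
Define
\begin{equation}\label{eq:h}
h=\tau_{\et}^{-1}\circ\tau_{\dR}\circ\tau_B^{-1},\qquad \nu=\chi(\tau)\,\frac{2\pi i}{\tau(2\pi i)}.
\end{equation}
By (1), $h$ is a $\C$-\emph{linear} automorphism of the algebra $\HH^*(Y)$ that commutes with pull-back along every morphism of smooth quasi-projective complex varieties. By (3), it multiplies divisor classes by $\nu$.

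\subsection{Abelian varieties of Weil type}\label{sec:weil}
Let $A$ be a complex abelian variety with an action of the ring $\Z[\zeta]$, and let $\theta$ be the automorphism by which $\zeta$ acts. For $u\in(\Z/m\Z)^\times$, let $\HH^1(A)_u$ be the $\zeta^u$-eigenspace of $\theta^*$. We say that $A$ is \emph{of Weil type of rank $n$} if every $\HH^1(A)_u$ has both Hodge numbers equal to $n/2$. As $h$ commutes with $\theta^*$, we may set
\[
d(A)=\det\big(h\mid\HH^1(A)_1\big).
\]
This number is multiplicative in products and invariant under $\Z[\zeta]$-linear isogenies. It is the eigenvalue of $h$ on the line $\bigwedge^n\HH^1(A)_1\subseteq\HH^n(A)$.

\begin{proposition}\label{prop:weil}
If $A$ is of Weil type of rank $n$, then $d(A)=\nu^{n/2}$.
\end{proposition}

\begin{proof}
\emph{Step 1: rank two.} Suppose that $n=2$. The subspace $\bigoplus_u\bigwedge^2\HH^1(A)_u$ of $\HH^2(A)$ has type $(1,1)$. It is spanned by rational classes, because $\Aut(\C)$, acting on the coefficients, permutes the summands. By the Lefschetz $(1,1)$-theorem it is spanned by divisor classes, so $d(A)=\nu$.

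\smallskip
\emph{Step 2: the deformations of $A$.} Now let $n$ be arbitrary. Put $K=\Q(\zeta)$, $\Lambda=\HH_1(A(\C),\Z)$ and $V=\Lambda\otimes\Q$, so that $\dim_KV=n$. Summing a polarisation over the powers of $\theta$ gives a $\theta$-invariant Riemann form $\psi$ on $\Lambda$. An isomorphism $K\otimes\R\cong\prod_v\C$ splits $V_\R$ into a $\psi$-orthogonal sum of complex vector spaces $V_v$, and $q_v(x,y)=\psi(ix,y)+i\psi(x,y)$ is a hermitian form on $V_v$.

Let $D$ be the set of $K$-linear complex structures $I$ on $V_\R$ that satisfy the Riemann conditions $\psi(Ix,Iy)=\psi(x,y)$ and $\psi(Ix,x)>0$ for $x\neq0$. To give $I\in D$ is to give, for each $v$, a $q_v$-orthogonal decomposition $V_v=V_v^+\oplus V_v^-$ into a positive and a negative definite subspace, with $I=\pm i$ on $V_v^\pm$. The complex structure of $A$ lies in $D$, so the Weil condition says that every $q_v$ has signature $(\frac n2,\frac n2)$. Hence $D$ is homogeneous under the connected group $\prod_vU(\frac n2,\frac n2)$, and each $A_I=(V_\R/\Lambda,I)$ is an abelian variety of Weil type.

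\smallskip
\emph{Step 3: there is $I_0\in D$ with $d(A_{I_0})=\nu^{n/2}$.} Since $V$ is dense in $V_\R$, there are $x,y\in V$ with $q_v(x,x)>0>q_v(y,y)$ for all $v$. They span a $K$-plane of signature $(1,1)$ at every $v$. Its $\psi$-orthogonal complement is a $K$-subspace of signature $(\frac n2-1,\frac n2-1)$ at every $v$. By induction, $V$ is an orthogonal sum of $n/2$ such planes. Choose $I_0\in D$ preserving the real span of each of them. Then $A_{I_0}$ is $\Z[\zeta]$-linearly isogenous to a product of $n/2$ abelian varieties of Weil type of rank two, and Step 1 applies to each factor.

\smallskip
\emph{Step 4: transport from $A_{I_0}$ to $A$.} Let $\Delta$ be the group of $\Z[\zeta]$-linear automorphisms of $(\Lambda,\psi)$ that are trivial modulo $3$ and have determinant $1$ over $K$. It is classical that $S=\Delta\backslash D$ is a smooth quasi-projective variety and that the family $(A_I)_{I\in D}$ descends to a projective abelian scheme $f\colon\mathcal{A}\to S$. (The base is algebraic by \cite{BB}. Its map to the fine moduli space of polarised abelian varieties with level $3$ structure is algebraic by \cite[Theorem 3.10]{Borel}, and $\mathcal{A}$ is the pull-back of the universal family.)

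The space $\HH^1(A_I)_1=\Hom_K(V,\C)$ does not depend on $I$, and $\Delta$ acts trivially on its top exterior power. A generator of this line therefore defines a section $(w_s)_{s\in S}$ of the local system $R^nf_*\C$. The Leray spectral sequence of $f$ degenerates, because multiplication by $2$ on $\mathcal{A}$ acts on $E_2^{p,q}$ as $2^q$ and commutes with the differentials (Lieberman's trick). So some $\xi\in\HH^n(\mathcal{A})$ restricts to $w_s$ on each fibre $\mathcal{A}_s$. Since $h$ commutes with restriction,
\[
\big(h\xi-\nu^{n/2}\xi\big)\big|_{\mathcal{A}_s}=\big(d(\mathcal{A}_s)-\nu^{n/2}\big)\,w_s .
\]
The left-hand side is a section of a local system on the connected space $S$. It vanishes at one point by Step 3, hence at all points, and $A$ is one of the fibres.
\end{proof}

\section{The Galois action on powers of the Fermat curve}
We keep $\tau\in\Aut(\C)$ fixed, and define $u\in(\Z/m\Z)^\times$ by $\tau(\zeta)=\zeta^u$. Let $G$ be the group of automorphisms of $X_\C$ generated by $g_1(x,y)=(\zeta x,y)$ and $g_2(x,y)=(x,\zeta y)$. We abbreviate $B(\frac am,\frac bm)$ to $B_{a,b}$, and we always reduce indices modulo $m$ to the interval $[1,m-1]$.

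\subsection{The cohomology of \texorpdfstring{$X$}{X}}

\begin{lemma}\label{lem:fermat}
The forms $\omega_{a,b}$, for $(a,b)\in\mathcal{I}$, define a basis of $\HH^1_{\dR}(X/\Q)$ consisting of eigenvectors for distinct non-trivial characters of $G$. The class $\omega_{a,b}$ has type $(1,0)$ if $a+b<m$ and type $(0,1)$ otherwise. Moreover,
\begin{equation}\label{eq:betti}
\tau_B\big(\omega_{a,b}/B_{a,b}\big)=\omega_{ua,ub}/B_{ua,ub}.
\end{equation}
\end{lemma}

\begin{proof}
The maps $g_1^*$ and $g_2^*$ multiply $\omega_{a,b}$ by $\zeta^a$ and $\zeta^b$. The form is regular on the affine curve, since $dx/y^{m-1}=-dy/x^{m-1}$. At each point at infinity it has order $m-a-b-1$. Its residue there is zero, since $g_1g_2$ fixes the point and multiplies the form by $\zeta^{a+b}\neq1$. So it defines a class in $\HH^1_{\dR}(X/\Q)$, and it is holomorphic if $a+b<m$.

The path $\sigma(t)=(t^{1/m},(1-t)^{1/m})$, for $t\in[0,1]$, joins a fixed point of $g_1$ to a fixed point of $g_2$. Hence $\kappa=m(1-g_1)(1-g_2)\sigma$ is a cycle, and Euler's integral gives
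\begin{equation}\label{eq:period}
\int_\kappa\omega_{a,b}/B_{a,b}=(1-\zeta^a)(1-\zeta^b)\neq0 .
\end{equation}
We thus have $(m-1)(m-2)=\dim\HH^1(X)$ non-zero classes with distinct characters, so they form a basis. Complex conjugation exchanges the eigenlines indexed by $(a,b)$ and $(m-a,m-b)$, which gives the remaining Hodge types.

Finally, $\tau_B$ is semilinear and commutes with $G$, so both sides of \eqref{eq:betti} lie on the same eigenline. By \eqref{eq:period}, both have integral $(1-\zeta^{ua})(1-\zeta^{ub})$ over $\kappa$, so they are equal.
\end{proof}

\subsection{The eigenvalue of \texorpdfstring{$h$}{h}}\label{sec:eigenvalue}

\begin{lemma}\label{lem:eigenvalue}
If $\beta\in\mathcal{I}^n$ is balanced, then $h\,\omega_\beta=\nu^{n/2}\omega_\beta$.
\end{lemma}

\begin{proof}
As $h$ commutes with $G$, it multiplies $\omega_{a,b}$ by a scalar $h_{a,b}$. It therefore multiplies $\omega_\beta$ by $\prod_rh_{a_r,b_r}$. We exhibit this product as a determinant $d(A)$.

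Let $J'=\Jac(X_\C)\otimes_\Z\Z[\zeta]\cong\Jac(X_\C)^{\varphi(m)}$, with $\theta=1\otimes\zeta$. We have
\[
\HH^1(J')=\HH^1(X)\otimes_\C\Hom_\Z(\Z[\zeta],\C).
\]
Here $G$, $h$ and the Hodge decomposition involve only the first factor, while $\theta^*$ acts on the second with the primitive $m$-th roots of unity as simple eigenvalues. Let $A_{a,b}$ be the quotient of $J'$ by the sum of the images of $g_1-\theta^a$ and $g_2-\theta^b$. Then $\HH^1(A_{a,b})$ is the subspace of $\HH^1(J')$ on which $g_1^*=(\theta^*)^a$ and $g_2^*=(\theta^*)^b$. It follows that
\[
\HH^1(A_{a,b})_k\cong\C\,\omega_{ka,kb}\qquad\text{for all }k\in(\Z/m\Z)^\times,
\]
compatibly with $h$ and with Hodge types. Since $\beta$ is balanced, Lemma \ref{lem:fermat} shows that $A=\prod_rA_{a_r,b_r}$ is of Weil type of rank $n$. By Proposition \ref{prop:weil}, $\prod_rh_{a_r,b_r}=d(A)=\nu^{n/2}$.
\end{proof}

\subsection{Computation of the Galois action}\label{sec:proof}

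\begin{proof}[Proof of Theorem \ref{thm:main}]
Every element of $\Gal(\Qbar/\Q)$ extends to some $\tau\in\Aut(\C)$, and $\rho(\tau|_{\Qbar})=\chi(\tau)^{n/2}\tau_{\et}$. Put $\delta=u^{-1}\beta$ and $B_\beta=\prod_rB_{a_r,b_r}$. The class $\omega_\delta$ is defined over $\Q$, so \eqref{eq:h}, \eqref{eq:betti} and Lemma \ref{lem:eigenvalue} give
\begin{equation}\label{eq:key}
\omega_\delta=\tau_{\dR}\,\omega_\delta=\tau_{\et}\,h\,\tau_B\,\omega_\delta
=\frac{\tau(B_\delta)}{B_\beta}\,\nu^{n/2}\,\tau_{\et}\,\omega_\beta
=\frac{\tau(P_\delta)}{P_\beta}\,\rho(\tau|_{\Qbar})\,\omega_\beta .
\end{equation}
When $\tau$ is the identity on $\Qbar$, this reads $\tau(P_\beta)=P_\beta$. The fixed field of $\Aut(\C/\Qbar)$ is $\Qbar$, so $P_\beta$ is algebraic. For general $\tau$, Equation \eqref{eq:key} is the first formula of the theorem.

The reflection formula gives $(1-s-t)\,B(s,t)\,B(1-s,1-t)=\pi(\cot\pi s+\cot\pi t)$. Since $\cot(\pi a/m)=i(\zeta^a+1)/(\zeta^a-1)$, we obtain
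\[
\mu_\beta P_\beta P_{-\beta}=\prod_{r=1}^n\frac{\zeta^{a_r+b_r}-1}{(\zeta^{a_r}-1)(\zeta^{b_r}-1)},
\]
and likewise for $\delta$. Hence $\tau(\mu_\delta P_\delta P_{-\delta})=\mu_\beta P_\beta P_{-\beta}$. As $\mu_\delta$ is rational, this says that
\[
\frac{P_\beta}{\tau(P_\delta)}=\frac{\mu_\delta}{\mu_\beta}\cdot\frac{\tau(P_{-\delta})}{P_{-\beta}},
\]
which is the second formula.
\end{proof}

\begin{remark}[The notation of \cite{GGL}]\label{rmk:dictionary}
Let $m$ be odd. The map $(x,y)\mapsto(-x,-y)$ identifies $X$ over $\Q$ with the curve $X^1_m\colon x^m+y^m+1=0$. It carries $\omega_{a,a}$ to the form $\omega_a=-x^{a-1}y^{a-m}dx$ of \cite{GGL}, whose character is $\gamma_a=(a,a,-2a)$. Thus $\gamma_{a_1}\ast\cdots\ast\gamma_{a_n}$ corresponds to $\beta=((a_r,a_r))_r$, the number $P(\gamma,\omega_\beta)$ is our $P_\beta$, and $\mu_\beta$ has the same meaning in both papers.

The least positive residues of $a$, $a$ and $-2a$ add up to $m$ if $2a<m$ and to $2m$ otherwise. Membership in $\mathfrak{B}_m^{3n-2}$ requires the total over all entries of $k\beta$ to be $3nm/2$ for each unit $k$, so it is equivalent to $\beta$ being balanced. Finally, $G$ acts trivially on $\HH^0(X)$ and $\HH^2(X)$, so by the K\"unneth formula the $\omega_{k\beta}$ form a basis of the generalised eigenspace of $\beta$ in $\HH^n(X^n)$. Theorem \ref{thm:main} therefore contains the full statement of \cite[Theorem 3.6.5]{GGL}.
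\end{remark}

\begin{remark}[Relation with absolute Hodge classes]\label{rmk:deligne}
Let $\beta$ be balanced. By Lemma \ref{lem:fermat}, the span of the $\omega_{k\beta}$ has type $(\frac n2,\frac n2)$ and is stable under every $\tau_B$, so it has a basis of Hodge classes. If one knows that such a class $z$ is absolute Hodge, then $\tau_{\dR}((2\pi i)^{n/2}z)=(2\pi i)^{n/2}\chi(\tau)^{n/2}\tau_{\et}(z)$, that is, $hz=\nu^{n/2}z$. So Lemma \ref{lem:eigenvalue} also follows at once from the theorem of Deligne that is quoted in \cite{GGL}. Sections \ref{sec:weil} and \ref{sec:eigenvalue} take the place of that quotation.
\end{remark}

\section{An example: \texorpdfstring{$m=15$}{m=15}}
Let $m=15$, and let $\beta$ consist of the pairs $(a,a)$ with $a=1,7,10,12$. Multiplying these four numbers by $2$, $4$ and $7$ gives $(2,14,5,9)$, $(4,13,10,3)$ and $(7,4,10,9)$. The remaining units are the negatives of $1,2,4,7$, so $\beta$ is balanced. Write $\Gamma_k=\Gamma(k/15)$ and $s_k=\sin(k\pi/15)$. The reflection formula and the multiplication formulas of orders $3$ and $5$ give
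\[
(\Gamma_1\Gamma_7\Gamma_{10}\Gamma_{12})^2=(2\pi)^4\,5^{1/6}\,3^{2/5}\,\frac{s_2s_4}{s_3s_5},\qquad
(\Gamma_2\Gamma_{14}\Gamma_5\Gamma_9)^2=(2\pi)^4\,5^{-1/6}\,3^{-1/5}\,\frac{s_4s_7}{s_5s_6},
\]
and therefore
\[
P_\beta=-\frac{5}{4\pi^2}\cdot\frac{(\Gamma_1\Gamma_7\Gamma_{10}\Gamma_{12})^2}{\Gamma_2\Gamma_{14}\Gamma_5\Gamma_9}
=-10\,\frac{s_2s_4}{s_3}\sqrt{\frac{\sqrt5\,s_5s_6}{s_4s_7}} .
\]
The square of this number lies in $\Q(\zeta)$. The automorphism of $\Q(\zeta,i)$ with $\zeta\mapsto\zeta^7$ and $i\mapsto i$ makes the radicand negative. So $P_\beta$ is real but not totally real, and it does not lie in $\Q(\zeta)$. By Theorem \ref{thm:main}, the group $\Gal(\Qbar/\Q(\zeta))$ acts on $\omega_\beta$ through a non-trivial quadratic character. This is consistent with \cite[Section 4]{GGL}, where the connected monodromy field of $J_{15}$ is a quadratic extension of $\Q(\zeta)$.

\section{Complements}\label{sec:complements}
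We conclude with the application to Sato-Tate groups. The extension of the Gross-Koblitz formula in \cite[Section 5.3]{GGL} is deduced there from the formula of Theorem \ref{thm:main}, and we do not repeat that deduction.

\subsection{The Sato-Tate group of a Fermat Jacobian}
Let $m\geq3$ be of either parity, let $c\in\Q^\times$, and let $C$ be the smooth projective model of $y^2=x^m+c$. Let $\Gl$ be the Zariski closure of the image of $\Gal(\Qbar/\Q)$ acting on $\HH^1_{\et}(C_{\Qbar},\Q_\ell)$. The Sato-Tate group of $\Jac(C)$ is a maximal compact subgroup of the symplectic part of $\Gl(\C)$.

Put $\eta_a=x^{a-1}dx/y$ for $1\leq a\leq m-1$ and $a\neq m/2$. Choose $\sqrt c$, and choose $\lambda$ with $\lambda^m=-4c$. We now write $\beta=(a_1,\dots,a_n)$ for the tuple of pairs $(a_r,a_r)$, and set $P'_\beta=\lambda^{a_1+\dots+a_n}c^{-n/2}P_\beta$.

\begin{corollary}\label{cor:ST}
Let $\tau\in\Gal(\Qbar/\Q)$ satisfy $\tau(\zeta)=\zeta^u$. The component of $\Gl(\C)$ that contains the image of $\tau$ consists of the maps $\eta_{ua}\mapsto t_a\eta_a$, with $t_a\in\C^\times$, for which there is $t\in\C^\times$ such that
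\[
t_{a_1}\cdots t_{a_n}=t^{n/2}\,\frac{P'_{u\beta}}{\tau(P'_\beta)}\qquad\text{for all even $n$ and all balanced }\beta=(a_1,\dots,a_n).
\]
Its symplectic part is given by $t=1$.
\end{corollary}

\begin{proof}
Extend $\tau$ to $\C$. The morphism $X_\C\to C_\C$ given by $(x,y)\mapsto(\lambda xy,\sqrt c\,(y^m-x^m))$ pulls $\eta_a$ back to $p_a\,\omega_{a,a}/B_{a,a}$, where $p_a=\lambda^aB_{a,a}/\sqrt c$. By Lemma \ref{lem:fermat} and a count of dimensions, the $\eta_a$ form a basis of $\HH^1_{\dR}(C/\Q)$, and $\tau_B(\eta_a/p_a)=\eta_{ua}/p_{ua}$. Hence
\[
M_\tau:=\tau_{\et}\,h=\tau_{\dR}\,\tau_B^{-1}\qquad\text{sends }\eta_{ua}\text{ to }\frac{p_{ua}}{\tau(p_a)}\,\eta_a .
\]

Let $T$ be the group of complex points of the Mumford-Tate group of $\HH^1(C)$. It consists of the linear automorphisms that, for some $s\in\C^\times$ and all even $n$, multiply the Hodge classes in $\HH^1(C)^{\otimes n}$ by $s^{n/2}$ \cite[\S3]{Deligne}. The automorphism $x\mapsto\zeta x$ of $C$ has distinct eigenvalues on the $\eta_a$. So $T$ is diagonal, and the span of the Hodge classes is a sum of lines $\C\,\eta_{a_1}\otimes\cdots\otimes\eta_{a_n}$. This span is the largest subspace of type $(\frac n2,\frac n2)$ that is stable under $\Aut(\C)$ acting on the coefficients, so the lines that occur are exactly the balanced ones.

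Lemma \ref{lem:eigenvalue} now shows that $h\in T$, with $s=\nu$. The Jacobian of $C$ is of CM type, so $\Gl^0(\C)=T$ by the Mumford-Tate conjecture for such abelian varieties \cite{Pohlmann}. The component we seek is thus $\tau_{\et}T=M_\tau T$. This coset is described by the stated equations, with $t=s\cdot2\pi i/\tau(2\pi i)$. As $\tau_{\et}$ multiplies the class of the polarisation by $\chi(\tau)^{-1}$, an element of $M_\tau T$ multiplies it by $\chi(\tau)^{-1}\nu s=t$.
\end{proof}

The equations are multiplicative in $\beta$, and balanced tuples, taken up to order, form a finitely generated monoid by Gordan's lemma. Finitely many equations therefore suffice.

\subsection{Twists}
We also recover \cite[Theorem 5.1.1]{GGL}.

\begin{corollary}
If $m$ is odd, one may replace $P'$ by $P$ in Corollary \ref{cor:ST}. In particular, the Sato-Tate group of $\Jac(C)$ does not depend on $c$.
\end{corollary}

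\begin{proof}
Let $\beta=(a_1,\dots,a_n)$ be balanced, and write $[a]$ for the least positive residue of $a$ modulo $m$. For a unit $k$ put $e(k)=\sum_r[ka_r]-mn/2$. The difference $2[a]-[2a]$ is $0$ if $2[a]<m$ and is $m$ otherwise, so $e(2k)=2e(k)$. Since $2$ has finite order modulo $m$, this forces $e=0$. Hence $\sum_ra_r=mn/2$ and $P'_\beta=(-4)^{n/2}P_\beta$. The same holds for $u\beta$, and the rational factor cancels from the equations.
\end{proof}

\end{document}
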